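\documentclass[11pt,twoside,onecolumn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\gn}{G_{\rm N}}
\newcommand{\lp}{\ell_{\rm p}}
\newcommand{\mpl}{m_{\rm p}}
\newcommand{\Rh}{R_{\rm H}}
\newcommand{\Th}{T_{\rm H}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{\bf Quantum Black Holes beyond the Harmonic Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Graviton condensates trapped in a few solvable potentials are known to source regular
black holes with two horizons and no extremal limit.
We prove that this does not depend on the shape of the trap.
If the potential is nowhere deeper than Newton's, and the escape energy exceeds $0.657$
times the constituent mass, any mixture of bound states gives a regular black hole
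with a non-degenerate outer horizon.
The ground state of an attractive well gives exactly two horizons.
The constant cannot be lowered by more than $2\%$, and our bounds on the mass function
and on the horizon radius are optimal.
When the escape energy reaches the constituent mass, the horizon radius and temperature
lie within $2\%$ and $10\%$ of their Schwarzschild values.
The same bounds hold, with no mean field approximation, for the ground state of any number
$N\ge 2$ of bosons with spherical Newtonian self-interaction, for which we also derive
the scaling $M\sim\sqrt{N}\,\mpl$.
\end{abstract}

\section{Introduction and motivation}
\label{secIntro}
A classical black hole is described by very few parameters, yet it has a
temperature~\cite{hawking}, and one would like to know which microscopic constituents
are responsible for it.
In the absence of a complete theory, this question is mostly addressed by means of
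simple models.
It then becomes important to tell which predictions survive when the details of a model
are changed, particularly so for the existence of remnants with zero temperature.
\par
In the picture of Dvali and Gomez~\cite{gomez}, a black hole is a Bose-Einstein
condensate (BEC) of $N$ gravitons with wavelength $\ell$ and effective mass
$\mu=\hbar/\ell$.
The total mass and the coupling between two constituents are
\be
M=N\,\mu
\quad{\rm and}\quad
\alpha=\frac{\gn\,\mu^2}{\hbar}=\frac{\mu^2}{\mpl^2}
\ .
\label{Malpha}
\ee
The condensate is critical when the energy $\eps$ that one constituent needs in order
to escape is comparable with $\mu$, which is estimated to occur for
\be
N\,\alpha\simeq 1
\quad{\rm and}\quad
M\simeq\sqrt{N}\,\mpl
\ .
\label{packing}
\ee
\par
Casadio and Orlandi~\cite{CO} attached a geometry to this picture.
They took a harmonic well of depth $N\,\alpha\,\mu$ and frequency $\mu/\hbar$, and
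placed its first excited $s$-level at the escape threshold, which gives
$N\,\alpha=7/2$ and $\eps=2\,\mu$.
The Gaussian ground state then sources the regular metric of Ref.~\cite{nicolini}.
They found two horizons for every $N$, so that no state in their spectrum is extremal.
M\"uck and Pozzo~\cite{MP} reached the same conclusion for a P\"oschl-Teller potential
embedded in a Klein-Gordon equation.
Further work has dealt with thermal and rotating states~\cite{thermal,rotating},
cosmological backgrounds~\cite{pavone}, and densities borrowed from the oscillator
or the hydrogen atom~\cite{spallucci,liu}.
In all of these studies, the potential or the density profile is chosen in advance,
or only its overall size is retained.
General analyses of regular metrics, on the other hand, start from the metric function.
The presence of at most two horizons is an assumption in Ref.~\cite{cadoni}, and
Ref.~\cite{lan} obtains the parity of their number from regularity, and the number
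itself from a hypothesis on the shape of that function.
\par
In this work, we will derive the horizon structure from just two properties of the
constituents.
Their potential energy satisfies
\be
V\ge-\frac{\gamma}{r}
\label{Vbound}
\ee
for some $\gamma>0$, and each of them is bound by at least an energy $\eps>0$.
Everything will then depend on the ratio
\be
\beta=\frac{\Rh}{L}
\ ,
\qquad{\rm where}\quad
\Rh=2\,\gn\,M
\quad{\rm and}\quad
L=\frac{\gamma}{\eps}
\ .
\label{beta}
\ee
The Newtonian potential of any spherical distribution of positive matter with total
mass $M$ obeys Eq.~\eqref{Vbound} with $\gamma=\gn\,M\,\mu$, in which case
$\beta=2\,\eps/\mu$.
We shall prove that the geometry is a regular, non-extremal black hole whenever
\be
\beta>\beta_*\equiv\frac{1}{1-13\,e^{-4}}\simeq 1.3125
\ ,
\label{threshold}
\ee
and obtain optimal bounds on its outer horizon
(Sections~\ref{secModel} and~\ref{secReg}).
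The conclusions of Refs.~\cite{CO,MP} follow as special cases, and the former is extended
to wells of arbitrary shape (Section~\ref{secWells}).
Finally, we will dispose of the external well altogether (Section~\ref{secSelf}).
Throughout, $c=k_{\rm B}=1$, $\hbar=\lp\,\mpl$ and $\gn=\lp/\mpl$.

\section{Quantum mechanical model}
\label{secModel}
Let the constituents occupy, with probabilities $p_j$, normalised solutions of
\be
\left(-\frac{\hbar^2}{2\,m}\,\nabla^2+V\right)\psi_j=E_j\,\psi_j
\ ,
\qquad
E_j\le-\eps
\ ,
\label{schrod}
\ee
where $V$ is only subject to Eq.~\eqref{Vbound}, and the mean kinetic energy is finite.
Excited levels and angular momentum are allowed.
One normally has $m=\mu$, but the value of $m$ will drop out of our
bounds.\footnote{They therefore also apply to the density $|\psi|^2$ of a solution of
the Klein-Gordon equation with equal scalar and vector potentials,
$[(\mu+V/2)^2-(E-V/2)^2-\hbar^2\,\nabla^2]\,\psi=0$, which is the type of equation
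used in Ref.~\cite{MP}.
For $|E|<\mu$, this is Eq.~\eqref{schrod} with $m=(\mu+E)/2$ and $\eps=\mu-E$.}
The radial probability density is $u^2$, where $u\ge 0$ is defined by
\be
u^2(r)=r^2\sum_j p_j\int|\psi_j|^2\,\ud\Omega
\ ,
\qquad
\int_0^\infty u^2\,\ud r=1
\ .
\label{u}
\ee
\par
We first recall why $u$ obeys a closed differential inequality, following an idea
introduced in atomic physics by M.~and T.~Hoffmann-Ostenhof~\cite{HO}.
Collect the functions $\sqrt{p_j}\,r\,\psi_j$ at fixed $r$ into one vector $\Phi(r)$,
with the norm given by summing over $j$ and integrating over the angles.
Then $u=\|\Phi\|$, $u\,u'={\rm Re}\,\langle\Phi,\Phi'\rangle$ and $|u'|\le\|\Phi'\|$.
Finite kinetic energy implies that $u'$ is square integrable and $u(0)=0$.
Multiply Eq.~\eqref{schrod} by $p_j\,\eta\,\psi_j^*$, where $\eta(r)\ge 0$ has compact
support in $r>0$ and a square integrable derivative.
On integrating, summing over $j$ and discarding the non-negative angular kinetic energy,
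we find
\be
\int_0^\infty
\left[
\frac{\hbar^2}{2\,m}\left(\eta'\,u\,u'+\eta\,u'^2\right)
+\eta\left(\eps-\frac{\gamma}{r}\right)u^2
\right]\ud r
\le 0
\ .
\label{weak}
\ee
The same steps give Eq.~\eqref{weak} for $\eta=1$.
Comparison with the lowest Coulomb level then yields
\be
\eps\le\frac{m\,\gamma^2}{2\,\hbar^2}
\ .
\label{epsmax}
\ee
Next, take $\eta=\varphi/u_\delta$, with $u_\delta=\sqrt{u^2+\delta^2}$ and
$\varphi\ge 0$ a test function, so that
\be
\eta'\,u\,u'+\eta\,u'^2
=
\varphi'\,\frac{u\,u'}{u_\delta}+\varphi\,\frac{\delta^2\,u'^2}{u_\delta^3}
\ .
\ee
We drop the last, non-negative, term and let $\delta\to 0$.
In terms of $s=r/L$ and the normalised function $v(s)=\sqrt{L}\,u(L\,s)$, the result is
\be
v''\ge k^2\left(1-\frac{1}{s}\right)v
\ ,
\qquad
k^2=\frac{2\,m\,\gamma^2}{\hbar^2\,\eps}\ge 4
\ ,
\label{sub}
\ee
in the sense of distributions, where the bound on $k$ is just Eq.~\eqref{epsmax}.
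In particular, $v'$ has locally bounded variation for $s>0$.
For $s\ge 1$, $v$ is convex and square integrable, hence non-increasing~\cite{HO}.
The enclosed probability
\be
P(s)=\int_0^s v^2(\bar s)\,\ud\bar s
\ee
is therefore concave for $s\ge 1$.
\par
In Ref.~\cite{HO}, the inequality is used to bound atomic densities by Whittaker
functions, whose parameters depend on the system.
We instead need a bound on $P$ which is uniform in $k$.
Our reference will be the Coulomb ground state, for which $k^2=4$ and
\be
v_0(s)=\sqrt{32}\,s\,e^{-2\,s}
\ ,
\qquad
P_0(s)=1-\left(1+4\,s+8\,s^2\right)e^{-4\,s}
\ .
\label{P0}
\ee
It satisfies $v_0''=4\,(1-1/s)\,v_0$.
A direct comparison of $v$ with $v_0$ is not possible, because the coefficient in
Eq.~\eqref{sub} grows with $k$ for $s>1$, but decreases for $s<1$.
This difficulty is removed by a dilation centred at $s=1$,
\be
s=1+b\,(t-1)
\ ,
\qquad
w(t)=\sqrt{b}\,v(s)
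\ ,
\qquad
b=\left(\frac{4}{k^2}\right)^{1/3}\le 1
\ .
\label{dilation}
\ee
The function $w$ is normalised on $t>1-1/b$, which contains the half-line $t>0$.
Since $t-s=(1-b)\,(t-1)$, on that half-line we have
\be
w''
\ge
\frac{4\,(t-1)}{s}\,w
=
\left[4\left(1-\frac{1}{t}\right)+\frac{4\,(1-b)\,(t-1)^2}{s\,t}\right]w
\ ,
\label{key}
\ee
and the extra term is now non-negative on both sides of $t=1$.
The Wronskian $W=w'\,v_0-w\,v_0'$ is thus non-decreasing.
It is also integrable, being a sum of products of square integrable functions, so that
$W\le 0$.
This means that $w/v_0$ is non-increasing for all $t>0$.
\par
Let us now fix $s\ge 1$, so that $t\ge s$, and set $\lambda=w(t)/v_0(t)$.
We have $w\ge\lambda\,v_0$ between $0$ and $t$, and $w\le\lambda\,v_0$ beyond $t$.
Consequently,
\be
P(s)\ge\lambda^2\,P_0(t)
\ ,
\quad
1-P(s)\le\lambda^2\left[1-P_0(t)\right]
\ ,
\quad
P'(s)=\frac{\lambda^2}{b}\,P_0'(t)
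\ .
\label{three}
\ee
Eliminating $\lambda$ between the first two relations gives $P(s)\ge P_0(t)$, and
therefore
\be
P(s)\ge P_0(s)
\qquad{\rm for}\ s\ge 1
\ .
\label{main}
\ee
For example, the probability of finding a constituent beyond $r=L$ never exceeds
$13\,e^{-4}\simeq 0.238$.
Equality in Eq.~\eqref{main}, even at a single point, requires $\lambda=1$ and $w=v_0$
for all $t>0$, whereupon Eq.~\eqref{key} forces $b=1$.
The bound is thus attained by the Coulomb ground state density, and by no other.
\par
We shall also need to control the slope of $P$.
The last two relations in Eq.~\eqref{three} give
\be
P'(s)
\ge
\frac{32\,t^2}{1+4\,t+8\,t^2}\left[1-P(s)\right]
\ge
\frac{32}{13}\left[1-P(s)\right]
\qquad{\rm for}\ s\ge 1
\ .
\label{slopelow}
\ee
For an upper bound, we use the first and the third, with $1/b=(t-1)/(s-1)$.
The logarithmic derivative of $(t-1)\,P_0'(t)$ is $1/(t-1)+2/t-4$, which is negative
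for $t\ge 7/5$, whereas $P_0$ increases.
It follows that
\be
\frac{P'(s)}{P(s)}
\le
\frac{(t-1)\,P_0'(t)}{(s-1)\,P_0(t)}
\le
\frac{P_0'(s)}{P_0(s)}
\qquad{\rm for}\ s\ge\frac{7}{5}
\ .
\label{slopeup}
\ee
\par
Finally, consider the origin.
The Cauchy-Schwarz inequality gives $v\le C\,\sqrt{s}$, so that $v''\ge -k^2\,C/\sqrt{s}$,
and $v'+2\,k^2\,C\,\sqrt{s}$ is non-decreasing.
Its limit for $s\to 0$ cannot be negative or $-\infty$, because $v\ge 0$ and $v(0)=0$.
We conclude that
\be
v'=O(1)
\quad{\rm and}\quad
v=O(s)
\qquad{\rm for}\ s\to 0
\ .
\label{origin}
\ee
Let us stress that everything after Eq.~\eqref{weak} relies on that inequality alone,
for a normalised $u\ge 0$ with $u(0)=0$ and square integrable derivative.

\section{Regular geometry}
\label{secReg}
We adopt the prescription of Ref.~\cite{CO} for the gravitational source.
The energy density is $\rho=M\,u^2/(4\,\pi\,r^2)$ and the radial pressure is $-\rho$,
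with the tangential pressure fixed by energy-momentum
conservation.\footnote{For a state without spherical symmetry, this is the density
averaged over the angles.}
The Einstein equations are then solved by
\be
\ud s^2=-f\,\ud t^2+\frac{\ud r^2}{f}+r^2\,\ud\Omega^2
\ ,
\qquad
f(r)=1-\frac{\Rh}{r}\,P(r/L)
\ ,
\label{metric}
\ee
where $\ud s$ and $\ud t$ have their usual meaning, unrelated to the variables in
Eq.~\eqref{dilation}.
According to Eq.~\eqref{origin}, $P=O(s^3)$, $P'=O(s^2)$ and $P''=O(s)$ near the centre.
Hence $f(0)=1$, and the Kretschmann scalar
\be
f''^2+\frac{4\,f'^2}{r^2}+\frac{4\,(1-f)^2}{r^4}
\ee
is bounded.
There is no curvature singularity, even if $V$ diverges like $-1/r$.
\par
Horizons are the positive zeros of
\be
F(s)=\beta\,P(s)-s=-s\,f
\ .
\ee
If the condition~\eqref{threshold} holds, Eq.~\eqref{main} gives
$F(1)\ge\beta\,P_0(1)-1>0$.
Moreover, $F$ is concave for $s\ge 1$ and tends to $-\infty$.
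It therefore has exactly one zero $s_+>1$, and $F'(s_+)<0$.
Since $f(0)=1$ and $f(L)<0$, at least one more zero lies inside $r=L$.
We have thus shown that {\em for $\beta>\beta_*$, the geometry is a regular black hole
with at least two horizons, and the outermost one, $r_+=L\,s_+$, is never degenerate.}
For $\gamma=\gn\,M\,\mu$, it suffices that $\eps\ge 0.657\,\mu$.
\par
The constant $\beta_*$ leaves little room for improvement.
The ground state of the potential $V=-\gn\,M\,\mu/r$, with $m=\mu$, has $P=P_0$ and
$\beta=(N\,\alpha)^2$, which can take any positive value.
The ratio $P_0(s)/s$ is largest when $z=4\,s$ solves $e^z=1+z+z^2/2+z^3/2$, that is
for $z\simeq 3.384$.
This gives an extremal black hole (the one considered in Ref.~\cite{liu}) for
\be
\beta=\beta_{\rm e}=\frac{e^z}{2\,z^2}\simeq 1.287
\ ,
\qquad{\rm or}\quad
\eps\simeq 0.644\,\mu
\ ,
\label{betae}
\ee
and no horizon at all for smaller $\beta$.
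The best possible threshold must then lie between $\beta_{\rm e}$ and $\beta_*$,
which differ by less than $2\%$.
\par
We can also locate the outer horizon.
Let $s_0=s_0(\beta)$ be the root of $\beta\,P_0(s)=s$ larger than one, which increases
with $\beta$.
From Eq.~\eqref{main} we have $F(s_0)\ge 0$, so that $s_+\ge s_0$.
Since $r_+=\Rh\,P(s_+)$, we obtain
\be
P_0(s_0)\,\Rh\le r_+\le\Rh
\ .
\label{rplus}
\ee
The temperature associated with the surface gravity is
\be
T=\frac{\hbar\,f'(r_+)}{4\,\pi}
=\Th\,\frac{1-\beta\,P'(s_+)}{P(s_+)}
\ ,
\qquad
\Th=\frac{\hbar}{8\,\pi\,\gn\,M}
\ ,
\label{T}
\ee
and Eq.~\eqref{slopelow}, with $\beta>1$, immediately shows that $T\le\Th$.
For a lower bound, assume $\beta\ge 1.53$, so that $\beta\,P_0(7/5)>7/5$ and $s_0>7/5$.
The function
\be
\sigma(s)=\frac{s\,P_0'(s)}{P_0(s)}=\frac{32\,s^3\,e^{-4\,s}}{P_0(s)}
\ee
decreases for $s\ge 3/4$, and Eq.~\eqref{slopeup} then gives
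$\beta\,P'(s_+)=s_+\,P'(s_+)/P(s_+)\le\sigma(s_+)\le\sigma(s_0)$.
Therefore,
\be
\frac{4\,\pi\,r_+\,T}{\hbar}\ge 1-\sigma(s_0)
\qquad{\rm and}\qquad
\left[1-\sigma(s_0)\right]\Th\le T\le\Th
\ .
\label{Tbound}
\ee
The lower bounds on $r_+$ and on $r_+\,T$ are optimal for each value of $\beta$ in their
range, since the Coulomb ground state saturates both.
\par
Explicit numbers are easy to check, for any $s_1\ge 7/5$ with $\beta\,P_0(s_1)>s_1$ is
smaller than $s_0$, and can replace it in Eqs.~\eqref{rplus} and~\eqref{Tbound}.
The cases we shall need are the following:
\begin{center}
\begin{tabular}{c|c|c|c}
$\beta\ge$ & $s_1$ & $r_+/\Rh\ge$ & $T/\Th\ge$
\\
\hline
$16/(3\,\pi)$ & $1.62$ & $0.956$ & $0.78$
\\
$2$ & $1.96$ & $0.984$ & $0.90$
\\
$3.9$ & $3.80$ & $0.9999$ & $0.999$
\end{tabular}
\end{center}
In particular, for any potential no deeper than Newton's and $\eps\ge\mu$,
\be
0.984\,\Rh\le r_+\le\Rh
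\quad{\rm and}\quad
0.90\,\Th\le T\le\Th
\ .
\label{universal}
\ee
\par
It remains to count the horizons.
Suppose the constituents occupy one radial eigenfunction $\chi=\pm u$ of a spherical
potential, with $n$ nodes, angular momentum $l$ and energy $E$, so that
\be
\chi''=Q\,\chi
\ ,
\qquad
Q=\frac{2\,m}{\hbar^2}\,(V-E)+\frac{l\,(l+1)}{r^2}
\ .
\ee
We assume the classically allowed region $Q<0$ is an interval.
This is true for $l=0$ in any attractive (non-decreasing) potential.
It is true for all $l$ in the Newtonian potential of any spherical distribution of
positive matter, because $r^3\,V'$, and thus $r^3\,Q'$, is then non-decreasing.
\par
Outside the allowed interval, $(\chi\,\chi')'=\chi'^2+Q\,\chi^2\ge 0$.
The product $\chi\,\chi'$ vanishes at the origin and is integrable at infinity, so it is
positive before the interval and negative after it.\footnote{A zero there would make
$\chi'$, and hence $\chi$, vanish all the way to the origin or to infinity.
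The differential equation would then give $\chi=0$ everywhere.}
Inside the interval, $(\chi'/\chi)'=Q-(\chi'/\chi)^2<0$ between the nodes.
Hence $\chi^2$ has exactly one critical point in each of the $n+1$ lobes, and consists of
$2\,n+2$ strictly monotonic pieces.
The derivative
\be
(r\,f)'=1-\Rh\,\chi^2
\ee
can then vanish at most $2\,n+2$ times.
On the other hand, $r\,f$ vanishes at $r=0$ and at each horizon.
By Rolle's theorem, $(r\,f)'$ has one zero for each horizon, and a further one at each
degenerate horizon.
There are thus at most $2\,n+2$ horizons, with degenerate ones counted twice.
For $n=0$ we conclude that {\em the ground state of any attractive well with
$\beta>\beta_*$ gives exactly two horizons, both non-degenerate.}

\section{Marginally binding wells}
\label{secWells}
Let us now return to the models in the literature, for which $m=\mu$ and
$\Rh=2\,N\,\alpha\,\ell$.
The well of Ref.~\cite{CO} has $N\,\alpha=7/2$ and
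\be
V=\frac{\mu}{2}\,\min\left\{\frac{r^2}{\ell^2}-7,\,0\right\}
\ .
\ee
It lies below the full oscillator potential, so that its ground state has
$\eps\ge 2\,\mu$, and the maximum of $r\,|V|$ is $\gamma=(7/3)^{3/2}\,\hbar$.
This gives $\beta>3.9$, both for the Gaussian used in Ref.~\cite{CO} and for the exact
ground state of the truncated well.
We recover the two horizons with no need of perturbation theory, and the last line of
the table shows that the temperature is within $10^{-3}$ of $\Th$, in relative terms.
\par
As noted in Ref.~\cite{MP}, the density found there is also that of the ground state
$u\propto\sinh(r/\ell)/\cosh^3(r/\ell)$ of the potential $V=-6\,\mu/\cosh^2(r/\ell)$,
for which $\eps=2\,\mu$.
Since $x/\cosh^2x<0.45$, we can take $\gamma=2.7\,\hbar$.
Their choice $N\,\alpha=1$ then gives $\beta>1.48$, and again exactly two horizons.
\par
In fact, the conditions on the depth and the levels imposed in Ref.~\cite{CO} are enough
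by themselves, whatever the shape of the well.
Let $V$ be any non-decreasing potential which vanishes at infinity, and assume that
\begin{itemize}
\item[(i)] the depth is $V(0)=-N\,\alpha\,\mu$;
\item[(ii)] the first excited $s$-state is at most marginally bound, that is, there is only
one $s$-level of negative energy;
\item[(iii)] the ground state lies at least $2\,\mu$ below the threshold, $\eps\ge 2\,\mu$.
\end{itemize}
For every $r$, this potential lies below the square well of radius $r$ and depth $|V(r)|$.
The latter has two negative $s$-levels if $\sqrt{2\,\mu\,|V(r)|}\,r>3\,\pi\,\hbar/2$, and the
min-max principle would then contradict (ii).
We must therefore have $r^2\,|V|\le 9\,\pi^2\,\hbar^2/(8\,\mu)$.
Multiplying this by $|V|\le N\,\alpha\,\mu$ yields Eq.~\eqref{Vbound} with
\be
\gamma=\frac{3\,\pi}{2}\,\sqrt{\frac{N\,\alpha}{2}}\,\hbar
\ .
\ee
The binding energy cannot exceed the depth, so that $N\,\alpha\ge\eps/\mu\ge 2$, and
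\be
\beta
=
\frac{4\,\sqrt{2\,N\,\alpha}}{3\,\pi}\,\frac{\eps}{\mu}
\ge
\frac{16}{3\,\pi}
\simeq 1.70
\ .
\ee
Every such well thus produces exactly two horizons, and $T\ge 0.78\,\Th$ for all $N$.

\section{Self-gravitating constituents}
\label{secSelf}
The potential should ultimately be generated by the constituents themselves.
In the mean field approximation, this means
\be
V(r)=-\gn\,M\,\mu\int_0^\infty\frac{u^2(\bar r)\,\ud\bar r}{\max(r,\bar r)}
\ ,
\label{SN}
\ee
which is attractive and obeys Eq.~\eqref{Vbound} with $\gamma=\gn\,M\,\mu$.
The ground state minimises the energy per particle $K-D$, where $K$ is the kinetic energy
and $D=-\langle V\rangle/2$.
Lieb~\cite{lieb} proved that the minimiser exists, and is unique, positive and spherical,
up to translations and a phase.
Stationarity under dilations gives $D=2\,K$, so that $\eps=2\,D-K=-3\,(K-D)$.
For the trial function $\psi\propto e^{-r^2/2a^2}$, one has
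\be
K-D=\frac{3\,\hbar^2}{4\,\mu\,a^2}-\frac{N\,\alpha\,\hbar}{\sqrt{2\,\pi}\,a}
\ ,
\qquad
\min_a\,(K-D)=-\frac{(N\,\alpha)^2}{6\,\pi}\,\mu
\ .
\label{gauss}
\ee
Therefore $\beta\ge(N\,\alpha)^2/\pi$.
The self-consistent condensate has exactly two horizons for all $N\,\alpha\ge 2.04$,
and satisfies Eq.~\eqref{universal} for $N\,\alpha\ge\sqrt{2\,\pi}$.
\par
Mean field theory is however unreliable for small $N$, which is precisely where remnants
would be expected to appear.
We therefore turn to the $N$-body Hamiltonian
\be
H_N=-\frac{\hbar^2}{2\,\mu}\sum_{i=1}^N\nabla_i^2+\sum_{i<j}U(r_i,r_j)
\ ,
\qquad
U(r,\bar r)=-\frac{\gn\,\mu^2}{\max(r,\bar r)}
\ .
\label{HN}
\ee
By the shell theorem, $U$ is the Newtonian interaction between constituents in $s$-waves,
as is appropriate for a spherical source, and all radial correlations are retained.
Let $E_N$ be the bottom of the spectrum of $H_N$, with no symmetry imposed, so that
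$E_1=0$.
The escape energy is now
\be
\eps_N=E_{N-1}-E_N
\ ,
\ee
where both terms are evaluated for the same $\mu$.
\par
A ground state exists whenever $\eps_N>0$.
Indeed, the interactions of a particle with $r_i\ge R$ add up to no less than
$-(N-1)\,\gn\,\mu^2/R$.
A wave function supported outside a large ball in $\mathbb{R}^{3N}$ can be split, by a
smooth partition of unity, into $N$ pieces, on each of which one of the $r_i$ exceeds a
large $R$.
The localisation costs an energy $O(R^{-2})$, and the total energy is thus at least
$E_{N-1}-O(R^{-1})$.
Persson's theorem identifies the bottom of the essential spectrum with the limit of the
lowest energy of such wave functions~\cite{cycon}, so $E_N<E_{N-1}$ is an eigenvalue.
The ground state $\Psi_N$ is unique and positive~\cite{RS}.
It is therefore bosonic, and depends only on the radii $r_i$.
\par
We next show by induction that $\eps_N>0$, and estimate its size.\footnote{Other
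monotonicity properties of the ground state energy of gravitating bosons can be found in
Ref.~\cite{kiessling}.
The variational step used here is elementary, and we claim no priority for it.}
A product of Gaussians gives, as in Eq.~\eqref{gauss},
\be
E_N\le-\frac{N\,(N-1)^2\,\alpha^2}{6\,\pi}\,\mu
\ ,
\label{ENup}
\ee
and in particular $\eps_2>0$.
For $N\ge 3$, assume $\eps_{N-1}>0$, denote the first $N-2$ positions by $X$, and write
\be
\Psi_{N-1}(X,x)=\xi(X)\,\phi(X,x)
\ ,
\qquad
\int\phi^2(X,x)\,\ud^3x=1
\ ,
\ee
with $\xi>0$.
The normalisation of $\phi$ implies $\int\phi\,\nabla_X\phi\,\ud^3x=0$, which removes the
cross terms from the kinetic energy.
Hence $E_{N-1}=\langle\xi|H_{N-2}|\xi\rangle+A$, where
\be
A=\int\xi^2
\left[
\frac{\hbar^2}{2\,\mu}\left(|\nabla_X\phi|^2+|\nabla_x\phi|^2\right)
+\sum_{i=1}^{N-2}U(r_i,|x|)\,\phi^2
\right]\ud X\,\ud^3x
\ .
\ee
Consider now the normalised $N$-body trial function $\xi(X)\,\phi(X,x)\,\phi(X,y)$.
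The cross terms vanish for the same reason, and its energy is
$\langle\xi|H_{N-2}|\xi\rangle+2\,A+\langle U(|x|,|y|)\rangle$.
The last term is negative, and we find
\be
E_N\le 2\,E_{N-1}-\langle\xi|H_{N-2}|\xi\rangle\le 2\,E_{N-1}-E_{N-2}
\ ,
\ee
that is, $\eps_N\ge\eps_{N-1}$.
This completes the induction.
Furthermore, $-E_N=\eps_2+\ldots+\eps_N\le(N-1)\,\eps_N$, and Eq.~\eqref{ENup} gives
\be
\eps_N\ge\frac{N\,(N-1)\,\alpha^2}{6\,\pi}\,\mu
\ .
\label{epslow}
\ee
\par
The results of Section~\ref{secModel} can now be applied to the exact one-particle density.
We take $\Phi(r_1)=r_1\,\Psi_N$, with the norm given by integrating over the angles of
the first particle and the positions of all the others, and $u=\|\Phi\|$.
In the decomposition
\be
H_N-E_N
=
-\frac{\hbar^2}{2\,\mu}\,\nabla_1^2+\sum_{j=2}^N U(r_1,r_j)+\left(H_{N-1}-E_N\right)
\ ,
\ee
the sum is at least $-(N-1)\,\gn\,\mu^2/r_1$.
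The last bracket commutes with $\eta(r_1)$ and is at least $\eps_N$.
The identity $\langle\eta\,\Psi_N|H_N-E_N|\Psi_N\rangle=0$ then leads to
Eq.~\eqref{weak}, with $m=\mu$, $\eps=\eps_N$ and $\gamma=(N-1)\,\alpha\,\hbar$.
Using Eq.~\eqref{epslow}, we obtain
\be
\beta=\frac{2\,N}{N-1}\,\frac{\eps_N}{\mu}\ge\frac{(N\,\alpha)^2}{3\,\pi}
\ .
\label{betaN}
\ee
For $N\,\alpha\ge 3.52$ and any $N\ge 2$, the exact ground state thus sources a regular,
non-extremal black hole.
\par
Let us finally impose criticality in the form $\eps_N=\mu$.
A rescaling of lengths shows that $\eps_N/\mu$ is $\alpha^2$ times a function of $N$, so
this condition determines $\alpha$ uniquely.
Eqs.~\eqref{epsmax} and~\eqref{epslow} then read $(N-1)^2\,\alpha^2\ge 2$ and
$N\,(N-1)\,\alpha^2\le 6\,\pi$, from which
\be
\sqrt{2}<N\,\alpha\le\sqrt{12\,\pi}
\quad{\rm and}\quad
1.18\,\sqrt{N}\le\frac{M}{\mpl}\le 2.48\,\sqrt{N}
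\ .
\label{scaling}
\ee
The estimates~\eqref{packing}, familiar from boson stars at large $N$~\cite{ruffini},
therefore hold as two-sided bounds for all $N\ge 2$.
Since Eq.~\eqref{betaN} gives $\beta>2$, the bounds~\eqref{universal} also apply, and
\be
T\ge 0.90\,\Th\ge 0.014\,\frac{\mpl}{\sqrt{N}}
\ .
\ee
The exact critical spectrum contains no extremal state, all the way down to $N=2$.

\section{Conclusions and outlook}
\label{secConc}
We have found that the horizon structure of the harmonic black holes of Ref.~\cite{CO}
follows from the strength of the binding alone.
Among all states bound by an energy $\eps$ in potentials above $-\gamma/r$, the Coulomb
ground state leaves the largest fraction of the mass outside any radius $r\ge\gamma/\eps$.
This fact, together with the bounds on the slope of the mass function, guarantees a
non-degenerate outer horizon and confines its radius and temperature to a narrow range.
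A remnant cannot be obtained by reshaping the trap, populating other deeply bound levels,
or including radial correlations.
For Newtonian binding, it requires the escape energy to fall below $0.657\,\mu$.
\par
The same bound limits how far the condensate can extend outside the black hole.
For Newtonian binding with $\eps\ge\mu$, we have $L\le\gn\,M$, and the mass beyond the
Schwarzschild photon radius $3\,\gn\,M$ is at most $85\,e^{-12}\,M<6\cdot 10^{-4}\,M$.
Trapped surfaces also survive a sizeable depletion.
If a fraction $q$ of the mass is moved to arbitrary states, one still has $f(L)<0$ for
$(1-q)\,\beta>\beta_*$, which allows for $q$ up to $0.34$ when $\beta\ge 2$.
\par
Some questions remain open.
We have not determined the exact threshold within the interval
$\beta_{\rm e}\le\beta\le\beta_*$.
For the $N$-body ground state we have shown that there are at least two horizons, but not
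that there are only two.
An inner horizon is in any case always present, with the attendant issue of its stability.
It could be avoided by the integrable singularity $\rho\sim r^{-2}$ (see, for example,
Ref.~\cite{integrable}), but such a profile has $u(0)\not=0$, and would cost an infinite
kinetic energy in the present setting.
\par
Finally, our results are exact statements about a class of models, whose basic assumptions
we have inherited from Ref.~\cite{CO}.
The constituents obey a wave equation in flat space, the total mass is $N\,\mu$, and the
geometry is sourced by the mean density with radial pressure $-\rho$.
It would be interesting to see whether an inequality like Eq.~\eqref{sub} survives in a
fully covariant treatment, since little else was needed here.

\end{document}
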